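\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dS}{\mathbb{S}^{n+1}_{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Goddard's problem for higher order mean curvatures]{Goddard's problem for higher order mean curvatures in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact spacelike hypersurface of de Sitter space with constant $k$-th mean curvature is known to be round if it lies to one side of an equator. We remove this restriction in two situations. If $H_k=0$, the hypersurface is totally geodesic for all $k\le n+1-2\log_2 n$, and for all $k$ in infinitely many dimensions. No ellipticity and no sign of $H_{k-1}$ is assumed. If $H_k\neq0$, the hypersurface is round whenever the equation is elliptic.
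\end{abstract}
\maketitle

\section{Introduction}

\subsection*{The main results}
This paper concerns the question whether a compact spacelike hypersurface of de Sitter space with a constant higher order mean curvature must be totally umbilic. Let $n\ge2$ and
\[
\dS=\Big\{y\in\R^{n+2}\colon -(y^0)^2+\sum_{\alpha=1}^{n+1}(y^\alpha)^2=1\Big\}.
\]
All hypersurfaces are smooth, connected and without boundary. We write $\sigma_k$ for the $k$-th elementary symmetric function of the principal curvatures $\kappa_i$, and $H_k=\sigma_k/\binom nk$, where $1\le k\le n$. The Newton tensor $T_{k-1}$ has the eigenvalues $\partial\sigma_k/\partial\kappa_i$.

The first result involves a number $k_n$, which is close to $n$. Let $\rho$ be the Radon--Hurwitz function: $\rho(m)=8a+2^b$ if $m$ is an odd multiple of $2^{4a+b}$ with $0\le b\le3$. Define $k_n$ to be the least even integer $r$ with
\begin{equation}\label{exc}
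2\le n+1-r\le\min\{r/2,\ \rho(r/2)+1\},
\end{equation}
and put $k_n=n$ if there is no such integer.

\begin{thm}\label{zero}
Let $\Sigma\subset\dS$ be a compact spacelike hypersurface with $H_k\equiv0$. Then at each point at most $k-1$ principal curvatures are non-zero. If $k\le k_n$, then $\Sigma$ is totally geodesic.
\end{thm}

The condition $k\le k_n$ holds whenever $k\le 4$ or $k\le n+1-2\log_2n$. It holds for every $k$ if $n$ is $3$, $6$, $12$ or a power of two; see Lemma~\ref{kn}. The first values are
\[
\begin{array}{c|ccccccccccccccc}
n&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
k_n&2&3&4&4&6&6&8&8&8&8&12&12&12&14&16
\end{array}
\]

For non-zero constants we prove the following.

\begin{thm}\label{elliptic}
Let $\Sigma\subset\dS$ be a compact spacelike hypersurface on which $H_k$ is a non-zero constant. If $T_{k-1}$ is definite at every point, then $\Sigma$ is a totally umbilic round sphere.
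\end{thm}

The principal curvatures are not required to lie in the G\aa rding cone $\Gamma_k$ or in $-\Gamma_k$. For $k\geq3$ the equation has elliptic pieces outside of these cones, and these are covered.

The proof of Theorem~\ref{zero} also applies in two Riemannian settings.

\begin{thm}\label{riem}
Let $1\le k\le k_n$.
\begin{enumerate}
\item[(i)] A compact oriented hypersurface immersed in $\Sph^{n+1}$, with $H_k\equiv0$ and with Gauss image in an open hemisphere, is an equator.
\item[(ii)] A function $f\in C^\infty(\R^{n+1}\setminus\{0\})$, which is positively homogeneous of degree one and solves $\sigma_k(D^2f)=0$, is linear.
\end{enumerate}
\end{thm}

These results do not answer the opening question completely. Two cases remain undecided here. One is that of a non-zero constant with a Newton tensor that is not everywhere definite; it first arises for $n=3$, $k=2$, $H_2<0$. The other is $H_k=0$ with $k>k_n$, where we only obtain the bound on the rank; it first arises for $n=k=5$.

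\subsection*{Background}

\subsubsection*{Goddard's problem}
Goddard \cite{Go} conjectured that complete spacelike hypersurfaces of constant mean curvature in $\dS$ are totally umbilic. This fails in general. Akutagawa \cite{Ak} proved it for small mean curvature, and Montiel \cite{Mo} for compact hypersurfaces. The compact case with constant $H_2>0$ is due to Cheng and Ishikawa \cite{CI}. For general $k$, Aledo, Al\'ias and Romero \cite{AAR} proved umbilicity for compact hypersurfaces in the chronological future or past of an equator. Extensions to generalized Robertson--Walker spacetimes are found in \cite{AC,AIR}.

The assumption on the position produces a point where all principal curvatures have the same sign. This places them in $\pm\Gamma_k$ everywhere, and in particular it excludes $H_k=0$. In contrast to the Euclidean situation, compactness does not produce such a point; see Remark~\ref{saddle}.

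\subsubsection*{Vanishing curvature functions}
Spacelike hypersurfaces with $H_k=0$ are called $(k-1)$-maximal. They appear as an unclassified alternative in stability theorems such as \cite[Cor.~1.2]{CCSL}. The earlier results on them that we know assume that $T_{k-1}$ is definite or that $H_{k-1}$ keeps its sign; see \cite{Ca} and \cite[Thm.~27]{CPR}. In the sphere, the case $k=1$ of Theorem~\ref{riem}(i) is the theorem of De Giorgi and Simons \cite{Si}. Alencar, Rosenberg and Santos \cite{ARS} treated higher $k$ under the assumption that $H_{k-1}$ does not change sign. For $k=2$, changes of sign of $H_1$ on Euclidean hypersurfaces were studied by Huang and Wu \cite{HW}.

Hounie and Leite \cite{HL} observed that $T_{k-1}$ is semidefinite wherever $H_k=0$. Its sign may nevertheless vary over $\Sigma$, and then the integrand in the Minkowski identity has no sign. Our main observation is that the vector field behind this identity is bounded by a multiple of $|H_{k-1}|$. The identity may therefore be weighted with $\sgn H_{k-1}$, and no boundary term appears. This shows that the Gauss map is degenerate. We then combine the classical structure of relative nullity \cite{Fe,DG} with a maximum principle on affine subspaces parallel to a leaf.

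Theorem~\ref{elliptic} is an application of Alexandrov's reflection method \cite{Al}, with boosts in place of translations.

\subsection*{Outline}
Section~\ref{geom} fixes the notation and describes $\Sigma$ by a homogeneous function. Section~\ref{integral} contains the weighted Minkowski identity. In Section~\ref{degenerate} we study degenerate Gauss maps, and in Section~\ref{completion} we prove the three theorems.

\section{Geometry of the hypersurface and its Gauss map}\label{geom}

We treat de Sitter space ($\epsilon=-1$) and the sphere ($\epsilon=1$) together. Equip $\R^{n+2}$ with
\[
\ip vw=\epsilon v^0w^0+\sum_{\alpha=1}^{n+1}v^\alpha w^\alpha,
\]
write $v=(v^0,v')$, and let $e_0=(1,0)$. Let $x\colon\Sigma\to\{\ip yy=1\}$ be an immersion of a compact $n$-manifold, with Riemannian induced metric $g$ and a unit normal $\nu$ such that
\begin{equation}\label{future}
\ip\nu\nu=\epsilon,\qquad \nu^0>0.
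\end{equation}
In de Sitter space, $\nu$ is the future directed normal and takes values in the hyperbolic space. In the sphere, \eqref{future} is the hypothesis of Theorem~\ref{riem}(i), after a rotation.

The shape operator $S=(h^i_j)$ is defined by $\nu_{;i}=h_i^jx_{;j}$, where a semicolon denotes covariant differentiation. It is a Codazzi tensor, and $x_{;ij}=-\epsilon h_{ij}\nu-g_{ij}x$. Hence the functions $\phi=x^0$ and $u=\nu^0$ satisfy
\begin{equation}\label{hess}
\nabla^2\phi=-\epsilon uS-\phi\id,\qquad \nabla u=S\nabla\phi.
\end{equation}

\begin{lemma}\label{graph}
The map $x'/|x'|\colon\Sigma\to\Sph^n$ is a diffeomorphism. The cone over $x(\Sigma)$ is the graph $\{(f(y),y)\}$ of a function $f\in C^\infty(\R^{n+1}\setminus\{0\})$ which is positively homogeneous of degree one, and
\[
\rank D^2f(x'(q))=\rank S(q)\qquad\text{for all } q\in\Sigma .
\]
\end{lemma}

\begin{proof}
From $\ip x\nu=0$ and $\nu^0>0$ we get $x'\ne0$. The tangent space of the cone is $\nu^\perp$, which does not contain $e_0$. So $x'/|x'|$ is a local diffeomorphism. It is then a covering of $\Sph^n$, hence a diffeomorphism. This gives $f$.

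Since $\nu$ is normal to the graph, $Df(x')=-\epsilon\nu'/\nu^0$. The map $\nu\mapsto\nu'/\nu^0$ is a diffeomorphism of the set \eqref{future} onto an open subset of $\R^{n+1}$, and $Df$ is constant along rays. Hence $D^2f$ and $d\nu$ have the same rank.
\end{proof}

\begin{rem}\label{saddle}
On $\R^4=\mathbb C^2$ let $f(z)=(|z_1|^2-|z_2|^2)/|z|$, a component of the Lawson--Osserman cone; compare \cite{HNY}. At a point of $\Sph^3$ where $f=c\in[-1,1]$, the eigenvalues of $D^2f$ are $0$, $-3c$, $2-c$ and $-2-c$. For small $\delta>0$ the graph of $\delta f$ thus meets $\Sph^4_1$ in a compact spacelike hypersurface whose second fundamental form is indefinite everywhere.
\end{rem}

\subsection*{Newton tensors}
Put $\sigma_0=1$, and $\sigma_j=0$ if $j<0$ or if $j$ exceeds the number of variables. The Newton tensors are given by $T_0=\id$ and $T_k=\sigma_k\id-ST_{k-1}$. They satisfy
\begin{equation}\label{newton}
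\tr T_k=(n-k)\sigma_k,\qquad \tr(ST_k)=(k+1)\sigma_{k+1},\qquad \dv T_k=0,
\end{equation}
where the last identity holds for every Codazzi tensor $S$; see \cite{Re}. We will use Newton's inequality in the weak form $\sigma_{j-1}\sigma_{j+1}\le\sigma_j^2$, which is valid for all real arguments and all $j$.

The next lemma is known, cf.~\cite{HL}. We include the short proof.

\begin{lemma}\label{algebra}
Suppose that $\sigma_k=0$ at a point. Then at this point
\begin{enumerate}
\item[(i)] $\sigma_{k-1}\sigma_{k+1}\le0$, and equality implies $\rank S\le k-1$;
\item[(ii)] the operator norm of $T_{k-1}$ is at most $(n-k+1)|\sigma_{k-1}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality is Newton's. For the second claim it suffices to show that $\sigma_j=\sigma_{j+1}=0$ implies $\rank S\le j-1$, for $1\le j\le n$. This is clear for $j=n$. Otherwise let $p(t)=\prod_i(t+\kappa_i)$. Then $p^{(n-j-1)}$ has a multiple zero at $0$. If a polynomial has only real zeros, then by Rolle's theorem every multiple zero of its derivative is a zero of the polynomial itself. Applying this repeatedly, we see that $p$ vanishes at $0$ to order at least $n-j+1$.

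(ii) Let $t_i=\partial\sigma_k/\partial\kappa_i$. For $i\ne j$, denote by $a_m$ the $m$-th elementary symmetric function of the principal curvatures other than $\kappa_i$ and $\kappa_j$. Then
\[
t_i=a_{k-1}+\kappa_ja_{k-2},\qquad \sigma_k=a_k+(\kappa_i+\kappa_j)a_{k-1}+\kappa_i\kappa_ja_{k-2}.
\]
Therefore
\[
t_it_j=t_it_j-\sigma_ka_{k-2}=a_{k-1}^2-a_ka_{k-2}\ge0.
\]
So $T_{k-1}$ is semidefinite, and its norm is at most $|\tr T_{k-1}|$.
\end{proof}

\section{A weighted Minkowski identity}\label{integral}

\begin{prop}\label{rank}
Let $(\Sigma,g)$ be a compact Riemannian $n$-manifold and let $S$ be a smooth Codazzi tensor on it. Suppose there are smooth functions $\phi$ and $\psi$ with
\[
\nabla^2\phi=\psi S-\phi\id,\qquad \psi\neq0\ \text{everywhere}.
\]
If $\sigma_k(S)\equiv0$, then $\rank S\le k-1$ everywhere.
\end{prop}

\begin{proof}
Let $Y=T_k\nabla\phi$. From \eqref{newton} and $\sigma_k=0$ we obtain
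\begin{equation}\label{divY}
\dv Y=(k+1)\psi\,\sigma_{k+1}.
\end{equation}
On the other hand $Y=-T_{k-1}S\nabla\phi$, so Lemma~\ref{algebra}(ii) and compactness give
\begin{equation}\label{boundY}
|Y|\le C|\sigma_{k-1}|.
\end{equation}
For $\delta>0$ put $\chi_\delta(s)=s/\sqrt{s^2+\delta^2}$. We multiply \eqref{divY} by $\chi_\delta(\sigma_{k-1})$ and integrate by parts. Using \eqref{boundY} we get
\[
(k+1)\left|\int_\Sigma\chi_\delta(\sigma_{k-1})\,\psi\,\sigma_{k+1}\right|
\le C\int_\Sigma|\sigma_{k-1}|\,\chi_\delta'(\sigma_{k-1})\,|\nabla\sigma_{k-1}|.
\]
The function
\[
|s|\chi'_\delta(s)=\frac{|s|\,\delta^2}{(s^2+\delta^2)^{3/2}}
\]
is bounded by $1$, and it tends to $0$ as $\delta\to0$ for every $s\in\R$, including $s=0$. By dominated convergence,
\begin{equation}\label{weighted}
\int_\Sigma\sgn(\sigma_{k-1})\,\sigma_{k+1}\,\psi=0.
\end{equation}
By Lemma~\ref{algebra}(i) the integrand does not change sign. Hence the continuous function $\sigma_{k-1}\sigma_{k+1}$ vanishes almost everywhere, and so everywhere. The equality case of Lemma~\ref{algebra}(i) completes the proof.
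\end{proof}

\section{Degenerate Gauss maps}\label{degenerate}

In this section $N=n+1$, and $f\in C^\infty(\R^N\setminus\{0\})$ is positively homogeneous of degree one. By Euler's identity, $D^2f(y)y=0$. We assume that
\begin{equation}\label{deg}
1\le r:=\max\rank D^2f\le N-2 .
\end{equation}
The aim is to prove that $r$ is even and satisfies \eqref{exc}.

The following lemma is a version of the completeness of the leaves of relative nullity, cf.~\cite{Fe,DG}. We need it not only at points of globally maximal rank, so we give a proof.

\begin{lemma}\label{leaves}
Let $m\ge0$, and let $O_m$ be the open set on which $D^2f$ has at least $m$ positive eigenvalues. Suppose that $O_m\neq\emptyset$. Let $s$ be the maximal rank of $D^2f$ on $O_m$, attained at $y_0\in O_m$. Put $E=\ker D^2f(y_0)$ and $T=E^\perp$, and let $\pi$ be the orthogonal projection onto $T$.

Then there is a linear map $y\mapsto B_y$ from $E$ to the symmetric endomorphisms of $T$, such that for all $y\in E\setminus\{0\}$ the endomorphism $B_y$ is invertible and
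\begin{equation}\label{leaf}
Df(y)=Df(y_0),\qquad D^2f(y)=B_y^{-1}\pi.
\end{equation}
Moreover $s$ is even, and $D^2f(y_0)$ has exactly $s/2$ positive eigenvalues.
\end{lemma}

\begin{proof}
The set $U=\{y\in O_m\colon\rank D^2f(y)=s\}$ is open. We first prove \eqref{leaf} near an arbitrary point $z\in U$, with $z$ in place of $y_0$.

By the constant rank theorem, $Df$ is a submersion from a neighbourhood $V$ of $z$ onto an $s$-dimensional submanifold $M\subset\R^N$. For $y\in V$, the tangent space of $M$ at $Df(y)$ is the image of $D^2f(y)$. The normal space is $\ker D^2f(y)$, and it contains $y$. The fibre through $z$ is therefore contained in $\ker D^2f(z)$. It has the same dimension, so it is an open subset of this space.

Let $Z$ be a tangent vector field on $M$. Then $\ip y{Z(Df(y))}=0$ on $V$. We differentiate at a point $y$ of the fibre, in a direction $w\in\R^N$, and find
\[
\ip wZ+\ip y{\mathrm{II}(D^2f(y)w,Z)}=0.
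\]
Here $\mathrm{II}$ is the second fundamental form of $M$ at $Df(z)$. Define $B^z_y$ by $\ip{B^z_yv}{Z}=-\ip y{\mathrm{II}(v,Z)}$. This is linear in $y$, and $B^z_yD^2f(y)$ is the projection onto the tangent space of $M$ at $Df(z)$. This proves the local statement.

Now put $B=B^{y_0}$, and let $G$ be the set of all $y\in E\setminus\{0\}$ with
\[
Df(y)=Df(y_0),\qquad D^2f(y)|_E=0,\qquad B_yD^2f(y)=\pi .
\]
The set $G$ is closed in $E\setminus\{0\}$, and $y_0$ is an interior point. Let $G_0$ be the component of the interior of $G$ which contains $y_0$. On the closure of $G_0$ in $E\setminus\{0\}$ the Hessian has rank $s$, hence constant signature. So this closure lies in $U$.

Let $z$ be a point of the closure. The local statement holds on a ball $W\subset E$ around $z$. The linear maps $B^z$ and $B$ agree on the non-empty open set $W\cap G_0$, so they coincide. Thus $W\subset G$ and $z\in G_0$. Since $\dim E\ge2$, the set $E\setminus\{0\}$ is connected, and we conclude $G_0=E\setminus\{0\}$.

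Finally, $B_{y_0}$ and $B_{-y_0}=-B_{y_0}$ are joined by a path of invertible symmetric maps. They have the same signature, which gives the last claim.
\end{proof}

\begin{lemma}\label{index}
The number $r$ is even. At every point, $D^2f$ has at most $r/2$ positive and at most $r/2$ negative eigenvalues.
\end{lemma}

\begin{proof}
Lemma~\ref{leaves} with $m=0$ shows that $r$ is even. Suppose that $O_m\neq\emptyset$ for $m=r/2+1$. Then the same lemma gives a point of rank $s\ge2m>r$, which is impossible. For the negative eigenvalues we apply this to $-f$.
\end{proof}

\begin{prop}\label{exceptional}
Under the assumption \eqref{deg}, the number $r$ is even and satisfies \eqref{exc}.
\end{prop}

\begin{proof}
Take $E$, $T$ and $B$ from Lemma~\ref{leaves} with $m=0$, and put $d=\dim E=n+1-r\ge2$. The image of $B$ is a $d$-dimensional space of real symmetric $r\times r$ matrices, all of whose non-zero elements are invertible. By the theorem of Adams, Lax and Phillips \cite{ALP}, such a space has dimension at most $\rho(r/2)+1$.

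It remains to show that $d\le r/2$. Suppose that $d>r/2$. After subtracting a linear function we have $Df=0$ on $E\setminus\{0\}$, and then also $f=0$ there by Euler's identity. Fix $z\in T\setminus\{0\}$, and consider the smooth function $F(y)=f(y+z)$ on $E$. Homogeneity and Taylor's formula along the unit sphere of $E$ give
\[
F(y)=|y|\,f\Big(\frac{y}{|y|}+\frac z{|y|}\Big)=O(|y|^{-1})\qquad\text{as }|y|\to\infty .
\]

Assume that $F(y_1)=3a>0$ for some $y_1$. Choose $R>|y_1|$ such that $F\le a$ on $\{|y|=R\}$. The function $F+aR^{-2}|y|^2$ is at most $2a$ on this sphere, so it has an interior maximum in the ball. At the maximum $D^2F$ is negative definite. Hence $D^2f$ has at least $d>r/2$ negative eigenvalues at some point, contrary to Lemma~\ref{index}. Negative values of $F$ are excluded in the same way.

Thus $F\equiv0$ for every $z$. So $f\equiv0$, which contradicts $r\ge1$.
\end{proof}

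\begin{lemma}\label{kn}
We have $k_n\ge\min\{4,n\}$ and $k_n>n-2\log_2n$. If $n$ is $3$, $6$, $12$ or a power of two, then $k_n=n$. Every integer $k\le n$ with $k\le 4$ or $k\le n+1-2\log_2 n$ satisfies $k\le k_n$.
\end{lemma}

\begin{proof}
Let $r$ be even and satisfy \eqref{exc}. Then $4\le r\le n-1$. The definition of $\rho$ gives $\rho(m)\le2\log_2m+2$. Hence
\[
n-r\le\rho(r/2)\le2\log_2r<2\log_2n .
\]
This proves the two lower bounds. Since $k-1\le n-2\log_2n$ implies $k-1<k_n$, the last claim follows as well.

If $n$ is a power of two, then $r$ and $j=n-r$ are divisible by the same powers of two. So $\rho(r/2)=\rho(j/2)\le j/2<j$, contrary to \eqref{exc}. The cases $n=3,6,12$ are checked directly.
\end{proof}

\section{Completion of the proofs}\label{completion}

\subsection*{The case of vanishing curvature}

\begin{proof}[Proof of Theorems~\ref{zero} and \ref{riem}]
In de Sitter space and in the sphere, \eqref{hess} allows us to apply Proposition~\ref{rank} with $\psi=-\epsilon u$. Hence $\rank S\le k-1$. By Lemma~\ref{graph}, the maximal rank $r$ of $D^2f$ satisfies $r\le k-1\le n-1$.

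If $r\ge1$, then Proposition~\ref{exceptional} yields $k_n\le r\le k-1$. So for $k\le k_n$ we must have $r=0$. Then $f$ is linear, and $\Sigma$ is the intersection of the ambient space with a linear hyperplane. This proves Theorem~\ref{zero} and Theorem~\ref{riem}(i).

For Theorem~\ref{riem}(ii), let $\phi=f|_{\Sph^n}$. The tensor $S=\nabla^2\phi+\phi\id$ is a Codazzi tensor on the round sphere. The eigenvalues of $D^2f$ on $\Sph^n$ are those of $S$ together with $0$. Proposition~\ref{rank} applies with $\psi=1$, and we conclude as before.
\end{proof}

\begin{rem}
If $k>k_n$ and $\Sigma$ is not totally geodesic, the proof shows that the maximal rank $r\le k-1$ is even and satisfies \eqref{exc}. It also gives $H_{r+1}\equiv0$ and $(-1)^{r/2}H_r\ge0$. The remaining question is thus of the sign-definite type considered in \cite{ARS}. No result of that paper is used here, and we make no further claim in these cases.
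\end{rem}

\subsection*{The elliptic case}
From now on $\epsilon=-1$. We use two facts from G\aa rding's theory of hyperbolic polynomials \cite{Ga,HaL}.
\begin{enumerate}
\item[(a)] One has
\[
\sigma_k(\kappa+t(1,\dots,1))=\binom nk\prod_{j=1}^k(t+\lambda_j(\kappa))
\]
with real continuous functions $\lambda_1\le\dots\le\lambda_k$, which are non-decreasing in every $\kappa_i$.
\item[(b)] If all $b_i\ge0$, then the polynomial $t\mapsto\sigma_k(\kappa+tb)$ vanishes identically or has only real zeros.
\end{enumerate}

Definiteness of $T_{k-1}$ is a pointwise condition. To compare two different points of $\Sigma$ we need the following lemma.

\begin{lemma}\label{order}
Let $c\ne0$. Let $\mathcal C\subset\{\sigma_k=c\}\subset\R^n$ be a connected set, on which all partial derivatives of $\sigma_k$ are non-zero and have one common sign. If $\kappa,\bar\kappa\in\mathcal C$ and $\kappa_i\ge\bar\kappa_i$ for all $i$, then $\kappa=\bar\kappa$.
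\end{lemma}

\begin{proof}
Suppose that $b=\kappa-\bar\kappa\ne0$, and let $q(t)=\sigma_k(\bar\kappa+tb)$. No $\lambda_j$ vanishes on $\mathcal C$. So each $\lambda_j$ has the same sign at $\kappa$ and at $\bar\kappa$, and by monotonicity it keeps this sign on the segment between them. Hence $q$ has no zero in $[0,1]$.

By (b), the function $q'/q$ is non-increasing on $[0,1]$. Since $q(0)=q(1)$, it vanishes somewhere in this interval. Therefore $q'(0)/c\ge0\ge q'(1)/c$. But by assumption $q'(0)$ and $q'(1)$ are non-zero and have the same sign. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elliptic}]
The vector $a=\int_\Sigma\nu$ is future directed and timelike. After an isometry we may assume that it is a multiple of $e_0$. By Lemma~\ref{graph},
\[
\Sigma=\{(\sinh w(p),\,\cosh w(p)\,p)\colon p\in\Sph^n\}
\]
for a smooth function $w$. We show that $w$ is constant.

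\smallskip
(i) \emph{The chords of $\Sigma$ are uniformly spacelike.} Put $\theta=\arctan\sinh w$, so that $x=(\tan\theta,\,p/\cos\theta)$. Since $\Sigma$ is spacelike, $|D\theta|<1$ on $\Sph^n$. For two points $p\ne q$ at distance $d$ we thus have $|\theta(p)-\theta(q)|<d$, and
\[
\ip{x(p)}{x(q)}=\frac{\cos d-\sin\theta(p)\sin\theta(q)}{\cos\theta(p)\cos\theta(q)}<1.
\]
So $x(p)-x(q)$ is spacelike. The directions of all chords and tangents of $\Sigma$ form a compact set, and this set contains no null direction.

\smallskip
(ii) \emph{The critical position.} Fix $e\in\Sph^n$. Let $\Lambda_t$ be the boost in the plane spanned by $e_0$ and $e$, with $\Lambda_te=\cosh t\,e+\sinh t\,e_0$. The hypersurface $\Lambda_t\Sigma$ is the graph of a function $w_t$, which depends smoothly on $(t,p)$. Put
\[
\bar w_t(p)=w_t(p-2\ip pe e),\qquad \zeta_t(p)=\frac{w_t(p)-\bar w_t(p)}{\ip pe}.
\]
The function $\zeta_t$ is even under the reflection. It extends smoothly to the equator $\{\ip pe=0\}$, where it equals $2\partial_ew_t$.

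If $\zeta_t$ has a zero, then $e$ is the direction of a chord or a tangent of $\Lambda_t\Sigma$. The same then holds for $\Lambda_{-t}e$ and $\Sigma$. By (i) this is impossible for large $|t|$. Moreover
\[
\zeta_t(e)=w(e)-w(-e)+2t .
\]
So $\zeta_t>0$ for large $t$, and $\zeta_t<0$ for large $-t$. We fix $t$ with $\min\zeta_t=0$.

\smallskip
(iii) \emph{At a zero $p$ of $\zeta_t$ the $2$-jets of $w_t$ and $\bar w_t$ agree.} If $p$ lies on the equator, then also $D\zeta_t(p)=0$, and $w_t-\bar w_t$ vanishes at $p$ to third order.

Otherwise we may assume $\ip pe>0$. The two functions then have the same $1$-jet at $p$, and $D^2w_t\ge D^2\bar w_t$ there. In local coordinates, the metric of a graph depends only on the $1$-jet, and
\begin{equation}\label{hgraph}
h_{ij}=-\ip{\partial_i\partial_jx}{\nu}=\alpha\,\partial_i\partial_jw+\beta_{ij},
\end{equation}
where $\alpha>0$ and $\beta_{ij}$ depend only on the $1$-jet. So the second fundamental forms satisfy $h\ge\bar h$ at $p$, and the ordered principal curvatures satisfy $\kappa_i\ge\bar\kappa_i$.

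Both graphs are images of $\Sigma$ under isometries which preserve the time orientation. Hence $\kappa$ and $\bar\kappa$ belong to the set $\mathcal C$ of ordered principal curvature vectors of $\Sigma$. This set satisfies the assumptions of Lemma~\ref{order}, so $\kappa=\bar\kappa$. Then $h-\bar h\ge0$ has trace zero, and the claim follows from \eqref{hgraph}.

\smallskip
(iv) \emph{Symmetry.} We subtract the equations for $w_t$ and $\bar w_t$. Near a zero $p$ of $\zeta_t$, the difference $\eta=w_t-\bar w_t$ solves a linear equation
\[
a^{ij}\partial_i\partial_j\eta+b^i\partial_i\eta+b\,\eta=0
\]
with continuous coefficients. By (iii) we have $a^{ij}(p)=\alpha\,T_{k-1}^{ij}$. The equation is therefore uniformly elliptic near $p$, up to sign.

On the hemisphere $\{\ip\cdot e\geq0\}$ we have $\eta\ge0$, and $\eta(p)=0$, $D\eta(p)=0$. We use the strong maximum principle if $p$ is an interior point, and Hopf's lemma if $p$ is on the equator. No sign condition on $b$ is needed, because $\eta(p)=0$. In both cases $\eta$ vanishes near $p$. The zero set of $\zeta_t$ is thus open and closed, and $\zeta_t\equiv0$.

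Hence $\Sigma$ is invariant under the reflection in the hyperplane $(\Lambda_{-t}e)^\perp$. This reflection preserves the time orientation, so it fixes $a$. Therefore $\ip{\Lambda_{-t}e}{e_0}=0$, that is, $t=0$. Since $e$ was arbitrary, $w$ is invariant under all reflections of $\Sph^n$. So $w$ is constant.
\end{proof}

\begin{rem}
The hypothesis of Theorem~\ref{elliptic} is automatic for $k=1$, and for $k=2$ with $H_2>0$, because then $\sigma_1^2>|S|^2$. It is also automatic for $k=n$ with $H_n\ne0$. Indeed, at a maximum of $u$, \eqref{hess} gives $\nabla\phi=0$ and $uS^2\le\phi S$. So $S$ is definite at this point, hence everywhere, and so is $T_{n-1}=\sigma_nS^{-1}$.

Together with Theorem~\ref{zero}, this shows that constant Gauss--Kronecker curvature of any value forces umbilicity whenever $k_n=n$. It also shows that, in the four-dimensional de Sitter spacetime, a compact spacelike hypersurface with some constant $H_k$ is round, unless possibly $k=2$ and $H_2<0$.
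\end{rem}

\end{document}
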